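\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Remove}{\textsc{Remove}}
\newcommand{\Merge}{\textsc{Merge}}

\title{The Forgiving Forest: A simpler distributed data structure for low stretch under adversarial attack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study self-healing in a network where an omniscient adversary repeatedly inserts or deletes a node, and the survivors respond by adding and dropping edges. The Forgiving Graph theorem of Hayes, Saia and Trehan compares the healed network with the one in which the deletions never happened. It says that distances can be kept within a factor $\log n$ and degrees within a factor $3$, while the loss of a node of degree $d$ is repaired with $O(d\log n)$ short messages in $O(\log d\log n)$ time.

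We give a short, self-contained proof of these bounds. Every node belongs to exactly one balanced binary tree, and when a node is deleted, the trees of its neighbors are merged. There are no virtual nodes. The same proof shows that degrees grow by at most an \emph{additive} $2$, and that no node sends more than $O(\log n)$ messages in a repair.
\end{abstract}

\section{Introduction}

In a peer-to-peer or overlay network, a node can open a link to any other node whose address it knows. Such a network can heal itself: when a node fails, the others rewire around the gap. Good rewiring keeps paths short, gives no node many extra links, and needs little communication.

Hayes, Saia and Trehan~\cite{FG} designed the \emph{Forgiving Graph} to meet all three goals. It replaces deleted nodes by half-full trees of virtual nodes. For each edge it has lost, a processor supplies a leaf and possibly an internal helper node. One processor can therefore occupy many positions in many trees, and its deletion breaks all those trees into fragments. Most of the work in~\cite{FG} goes into finding the fragments, reassembling them, and deciding who simulates each new helper.

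This paper obtains the same guarantees from a simpler structure, the \emph{Forgiving Forest}, in which each processor occupies one position in one tree. This is possible because a stretch bound limits distances only from above. Putting unrelated nodes in a common tree does no harm, since a balanced tree on all the processors would still have depth at most $\log n$. A deletion then removes a single node from a single tree, and the degree and stretch bounds follow from one short induction.

\medskip
\noindent{\bf Our Model:} We use the model of~\cite{FG}. In each step an adversary, who knows the network and the algorithm, deletes one node or inserts one node with arbitrary connections. Only the neighbors of that node are told. The network finishes its response before the next step.

\medskip
\noindent{\bf Our Results:} Let $G'$ be the graph of all nodes and edges that were present initially or inserted by the adversary, and let $n$ be its number of nodes. In the Forgiving Forest: 1) a node of degree $k$ in $G'$ has degree at most $\min\{k+2,\,3k\}$; 2) distances are at most $\log n$ times those in $G'$; and 3) repairing the deletion of a node of degree $d$ takes $O(\log d\log n)$ time and $O(d\log n)$ messages of $O(\log n)$ bits. All bounds are deterministic and worst case. They are proved in Section~\ref{sec:upper}. Section~\ref{sec:lower} shows that the additive constant $2$ is optimal.

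These bounds include all three parts of the main theorem of~\cite{FG}. That theorem is phrased in terms of its authors' construction. We prove its guarantees for a different construction, and use none of their lemmas.\footnote{Some change is needed to reach the constant $3$. In the February 2009 version of~\cite{FG}, deleting the center of a star with $16$ leaves produces a complete binary tree whose $15$ helpers are simulated by distinct processors. A processor simulating a child of the root is adjacent to three helpers in that role, and to a fourth in its role as a leaf. Its degree goes from $1$ to $4$.} We also drop their assumption that nodes know their neighbors' neighbors, and we count every message spent on upkeep.

\medskip
\noindent{\bf Related Work:} The closest work is~\cite{FG}, from which we take the idea of merging trees by binary addition, bottom-up along a temporary tree on the deleted node's neighbors. The later accounts that we know of~\cite{Thesis,Virtual} keep its half-full trees and virtual nodes, and list the message size as $O(\log^2 n)$.

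The earlier Forgiving Tree of Hayes, Rustagi, Saia and Trehan~\cite{FT} has additive degree increase $3$, but it bounds only the diameter and does not handle insertions. We borrow its idea of a \emph{will} that a node leaves with its neighbors. That paper also remarks that a centralized algorithm could simply maintain one complete binary tree, substituting a leaf for each deleted node. Our structure can be seen as a distributed version of this remark in which trees are built only on demand. Choosing one neighbor from each existing component before reconnecting goes back to Saia and Trehan~\cite{DASH}. Merging balanced trees of processors is also a standard way to construct overlay networks~\cite{Angluin}.

The trees we use are not new. They are the binomial queues of Vuillemin~\cite{Vuillemin} in their usual binary-tree form (see~\cite[Section 9.7]{Sedgewick}), without keys. Equivalently, they are half-full trees with the leaves erased. The word \emph{pennant} comes from~\cite{Sack}. We prove the few facts about them that we need.

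\section{The Insert, Delete and Repair Model}

The network starts as an arbitrary graph in which each node knows its own neighbors and may exchange messages with them before the attack begins. Nodes have distinct names of $O(\log n)$ bits. A node is \emph{dead} if it has been deleted and \emph{live} otherwise. We write $G$ for the current network, whose nodes are the live ones. The graph $G'$ retains the dead nodes and their edges, and contains no edges added by repairs. Logarithms are to base $2$.

Each step of the adversary is one of the following.
\begin{description}
\item[Insertion.] A new node is joined to any set of live nodes, in both $G$ and $G'$. It and its neighbors may then exchange messages with their neighbors.
\item[Deletion.] A live node is removed from $G$, and its neighbors in $G$ are informed. A recovery phase follows, in which nodes send messages along edges, add edges to nodes whose names they know, and drop edges.
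\end{description}
Communication is asynchronous and reliable. A message takes at most one time unit, and local computation is free. During recovery a node can thus write to any node whose name it knows, over a temporary edge that is dropped after use. As in~\cite{FG}, degrees and distances are measured when recovery has ended.

\section{The Forgiving Forest algorithm}
\label{sec:algorithm}

We partition the live nodes into rooted binary trees. The network $G$ consists of the tree edges together with all edges of $G'$ between live nodes. Every initial or inserted node starts as a tree by itself. There is one repair rule.

\begin{quote}
\emph{When $v$ is deleted, remove $v$ from its tree. Then merge into one tree all the trees that contain a neighbor of $v$.}
\end{quote}

Here the neighbors of $v$ are those it had in $G$ just before the deletion. They include its tree neighbors, so whatever remains of its own tree takes part in the merge.

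The idea of the analysis is as follows. A node gets tree edges only after losing an edge of $G'$, so it gains at most three edges and has lost at least one. A path of $G'$ that passes through dead nodes spends at least two edges in doing so, and a tree bridges the gap with at most $2\log n$ edges. It remains to choose shallow trees that are cheap to update.

\section{Ranked Trees}

\begin{description}
\item[Ranked tree:] A rooted binary tree in which each node $x$ has an optional left child, an optional right child, and an integer \emph{rank} $r(x)\ge 0$, such that:
\begin{itemize}
\item[(R1)] every child of $x$ has rank less than $r(x)$;
\item[(R2)] the left subtree of $x$ has exactly $2^{r(x)}-1$ nodes.
\end{itemize}
\end{description}
A single node of rank $0$ is a ranked tree, and we also allow the empty tree. The \emph{spine} is the path that starts at the root and follows right children as far as possible. A \emph{pennant} is a ranked tree whose root has no right child, and its rank is that of its root. Each node stores a \emph{record} consisting of its rank and the names of its parent, left child and right child.

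\begin{lemma}\label{lem:depth}
A ranked tree with $s\geq 1$ nodes has depth at most $\log s$.
\end{lemma}
\begin{proof}
Let the root have rank $k$. The depth is at most $k$ by (R1), and $s\ge 2^k$ by (R2).
\end{proof}

\subsection{Operations on Ranked Trees}

\subsubsection{Remove}
The operation $\Remove(v)$ takes $v$ out of its tree.
\begin{enumerate}
\item Let $z$ be the last node of the spine. It has no right child. Take $z$ out, and let its left subtree take its place.
\item If $z\ne v$, replace $v$ by $z$, giving $z$ the position and rank of $v$.
\end{enumerate}

\subsubsection{Merge}
The operation \Merge\ combines up to three disjoint ranked trees. Write $x(A,B)$ for the tree with root $x$, left subtree $A$ and right subtree $B$.
\begin{enumerate}
\item Cut all spine edges. This leaves a collection of pennants.
\item While two pennants have the same rank $k$, \emph{link} them by the rule
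\[
x(A,\emptyset),\quad y(B,\emptyset)\qquad\longmapsto\qquad x\bigl(y(B,A),\,\emptyset\bigr),
\]
and raise the rank of $x$ to $k+1$.
\item List the remaining pennants by decreasing rank, and make each root the right child of the previous one.
\end{enumerate}

\begin{lemma}\label{lem:ops}
Both operations produce ranked trees. A node that knows the record of $v$ (for \Remove) or the names of the roots (for \Merge) can carry out the operation with $O(\log n)$ messages in $O(\log n)$ time. Every other node involved sends $O(1)$ messages.
\end{lemma}
\begin{proof}
In \Remove, the node $z$ lies in no left subtree, so taking it out preserves (R2). The only new edge, if any, joins the parent of $z$ to the left child of $z$, and it satisfies (R1) by transitivity. The second step only renames a node.

In \Merge, the first and third steps change no left subtree, and they respect (R1) because the final ranks are distinct. In a link, $y$ keeps its left subtree and its rank $k$. The root of $A$, if any, has rank less than $k$. The left subtree of $x$ now has $1+2(2^k-1)=2^{k+1}-1$ nodes. So a link turns two pennants into one of rank $k+1$.

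\Remove\ involves only the path from $v$ to the root, the spine, and the tree neighbors of $v$ and $z$. \Merge\ involves only the original spine nodes and their original left children, since the root of each pennant and its left child are always among these. By Lemma~\ref{lem:depth}, each operation involves $O(\log n)$ nodes. The node in charge fetches their records by following pointers, using one request and one reply for each record it lacks. It computes the result locally, sends each changed record to its owner, and waits for acknowledgments.
\end{proof}

\subsection{Detailed description}
\label{sec:detail}

All trees in the Forgiving Forest are ranked trees. To apply the repair rule, the neighbors of a deleted node must first find one another, and each node prepares for this in advance.

\begin{description}
\item[Will:] A node $v$ keeps its neighbors in $G$ in an array $a_1,\dots,a_d$. Let $W_v$ be the binary tree with root $a_1$ in which the parent of $a_i$ is $a_{\lfloor i/2\rfloor}$. Node $v$ tells each $a_i$ the names of its parent and children in $W_v$, and gives $a_1$ a copy of its record.
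\end{description}
A new neighbor is appended to the array. A lost neighbor is overwritten by the last entry, and the array shrinks by one. So when $v$ gains a neighbor, loses a neighbor, or has its record changed, it revises its will with $O(1)$ messages. Setting up the wills takes one round and $O(1)$ messages per edge, for the initial edges and likewise for the edges of an inserted node.

Suppose $v$ is deleted. If it had no neighbors, there is nothing to do. Otherwise $a_1,\dots,a_d$ perform the four steps below. Node $a_1$ opens each step by a broadcast down $W_v$. It opens the next step only when reports passed up $W_v$ show that every $a_i$ has finished.

\begin{enumerate}
\item \emph{Remove.} Node $a_1$ carries out $\Remove(v)$, using its copy of the record of $v$.

\item \emph{Claim.} Each $a_i$ issues a claim, marked with the names $a_i$ and $v$, which starts at $a_i$ and climbs its ranked tree. A non-root node forwards to its parent the first claim it sees in this repair. A root grants its tree to the first claim it sees. Every node refuses all later claims. Grants and refusals are sent directly to the claimant, which has then finished.

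\item \emph{Merge.} Each $a_i$ waits to hear from its children in $W_v$. It then holds at most three trees: one that it may have been granted, and at most one from each child. It merges them and hands the result to its parent in $W_v$, if it has one, by naming the root or reporting that the result is empty.

\item \emph{Commit.} Each $a_i$ notifies the nodes whose records it changed. These nodes, and the $a_i$ themselves, add and drop tree edges to match their records, keeping all edges of $G'$ between live nodes. Each of them then revises its will, once.
\end{enumerate}

\section{Results}

\subsection{Upper Bounds}
\label{sec:upper}

\begin{lemma}\label{lem:inv}
After every step of the adversary and the response to it, the following hold.
\begin{enumerate}
\item A live node with no dead neighbor in $G'$ is alone in its tree.
\item If two live nodes are joined in $G'$ by a path of length at least $2$ whose interior nodes are all dead, then they are in the same tree.
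\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the number of steps. Both statements hold initially. An insertion adds a one-node tree and some edges between live nodes. No such edge lies on a path of the kind in part 2, so both statements persist. Now suppose $v$ is deleted.

For part 1, let $x$ be a survivor with no dead neighbor in $G'$. By induction it had no tree edges, and it is not adjacent to $v$ in $G'$. So it was not a neighbor of $v$ in $G$, and the repair leaves it alone.

For part 2, consider such a path with ends $x$ and $y$. If it avoids $v$, then $x$ and $y$ were already in one tree, and a repair never separates survivors. Otherwise, consider the part of the path from $x$ to $v$. If this is a single edge, then $x$ was a neighbor of $v$ in $G$. If it is longer, then by induction $x$ was in the tree of $v$. Either way, $x$ ends up in the merged tree. The same argument applies to $y$.
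\end{proof}

In the cost bounds, $d$ is the degree of the deleted node in $G$, and $\log d$ is read as $1$ when $d=1$.

\begin{lemma}\label{lem:cost}
The protocol of Section~\ref{sec:detail} carries out the repair rule and leaves all wills up to date. It takes $O(\log d\log n)$ time and $O(d\log n)$ messages of $O(\log n)$ bits. No node sends more than $O(\log n)$ messages.
\end{lemma}
\begin{proof}
In Step 2, a non-root node that sees any claim forwards exactly one. Hence every tree containing some $a_i$ is granted to exactly one claimant, and no other tree is granted. In Step 3, each tree is held by one node at a time, so simultaneous merges touch disjoint sets of records. At the end, $a_1$ holds the merge of all the granted trees. A live node's neighbors change only if its record changed or it was adjacent to $v$, so Step 4 restores all edges and wills.

The tree $W_v$ has $d$ nodes and depth at most $\log d$, so the broadcasts and reports cost $O(d)$ messages and $O(\log d)$ time. By Lemmas~\ref{lem:depth} and~\ref{lem:ops}, the four steps cost the following.
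\begin{itemize}
\item Step 1 takes $O(\log n)$ messages and time.
\item In Step 2, the $d$ claims travel in parallel. Each climbs at most $\log n$ edges and receives one answer.
\item Step 3 consists of at most $d$ merges on $O(\log d)$ levels. Each takes $O(\log n)$ messages and time.
\item Step 4 sends $O(d\log n)$ notifications and takes constant time after its broadcast. A node has at most three tree edges before the repair and three after it. So each participant gains and loses $O(1)$ neighbors and sends $O(1)$ messages.
\end{itemize}
These sum to the stated totals. Every message holds $O(1)$ names and ranks.

Finally, a node is in charge of at most one \Remove\ and one \Merge, with their notifications, and it sees at most three claims. The merges that consult its record all lie on one path towards the root of $W_v$, so there are $O(\log d)$ of them. Since $d<n$, it sends $O(\log n)$ messages in all.
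\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Under any sequence of insertions and deletions, the Forgiving Forest guarantees the following.
\begin{enumerate}
\item \emph{Degree increase:} Every live node $x$ has
$\deg_G(x)\le\min\{\deg_{G'}(x)+2,\ 3\deg_{G'}(x)\}$.
\item \emph{Stretch:} All live nodes $x$ and $y$ have
$\dist_G(x,y)\le(\log n)\cdot\dist_{G'}(x,y)$.
\item \emph{Cost:} The deletion of a node of degree $d$ is repaired in $O(\log d\log n)$ time, with $O(d\log n)$ messages of $O(\log n)$ bits each. Each node sends $O(\log n)$ of these messages.
\end{enumerate}
\end{theorem}
\begin{proof}
For part 1, if $x$ has no dead neighbor in $G'$, then it has no tree edges by Lemma~\ref{lem:inv}, so $\deg_G(x)=\deg_{G'}(x)$. Otherwise $\deg_{G'}(x)\ge1$, and $x$ has lost at least one edge of $G'$ and has at most three tree edges. Thus
\[
\deg_G(x)\ \le\ \deg_{G'}(x)-1+3\ \le\ 3\deg_{G'}(x).
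\]

For part 2, we may assume that $x$ and $y$ are distinct and connected in $G'$. Let $m$ be the number of live nodes, so that $2\le m\le n$. Cut a shortest path from $x$ to $y$ in $G'$ at its live nodes. A piece of length $1$ is an edge of $G$, and $1\le\log m$. A piece of length $\ell\ge2$ has both ends in one tree by Lemma~\ref{lem:inv}. By Lemma~\ref{lem:depth}, those ends are at distance at most $2\log m\le\ell\log m$ in $G$. Summing over the pieces gives $\dist_G(x,y)\le(\log m)\cdot\dist_{G'}(x,y)$.

Part 3 is Lemma~\ref{lem:cost}.
\end{proof}

The proof shows that part 2 holds even if $n$ counts only live nodes. By part 1, part 3 also holds if $d$ is taken to be the degree of the deleted node in $G'$.

\subsection{Lower Bounds}
\label{sec:lower}

Hayes, Saia and Trehan~\cite[Theorem 2]{FG} use a star to show that keeping degrees within a constant factor forces stretch $\Omega(\log n)$. The same example shows that our additive constant cannot be lowered.

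\begin{theorem}
For every $n\ge3$, an algorithm that guarantees $\deg_G(x)\le\deg_{G'}(x)+1$ for all live $x$ has stretch at least $(n-2)/4$ on some graph with $n$ nodes.
\end{theorem}
\begin{proof}
Delete the center of a star on $n$ nodes. After the repair, the $n-1$ survivors have degree at most $2$, so they form a path, a cycle, or a disconnected graph. Two of them are therefore at distance at least $\lfloor (n-1)/2\rfloor\ge(n-2)/2$ in $G$. Their distance in $G'$ is $2$.
\end{proof}

\section{Conclusion}

Keeping each node in a single balanced tree, and merging the trees around each deleted node, is enough to obtain the degree, stretch and cost guarantees of the Forgiving Graph. It also reduces the degree increase to an additive $2$, the least that is compatible with logarithmic stretch.

We leave two questions. Can logarithmic stretch be maintained with $O(d)$ messages per deletion, the cost at which the Forgiving Tree maintains low diameter? With additive degree increase $2$, can the stretch be brought down to $c\log n$ for some $c<1$ at a similar repair cost?

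\end{document}
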